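\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\bw}{\bar{\omega}}
\newcommand{\uchi}{\underline{\chi}}

\begin{document}
\title{Greedy Encoding of Sparse Regression Codes: Sharp Distortion Bounds and the Limits of Power Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze greedy encoding of sparse regression codes (SPARCs) and, more generally, of the additive orthogonal regression codes of Reeves and Venkataramanan. Their bound on the relative error of the deterministic distortion prediction grows exponentially with the rate $R$, and it covers correlation-based encoding only. We show that at block length $n$ the relative error is $O(R(1+R)/n)$ for rates up to order $n^{1/4}$. The same bound holds for distance-based encoding with low-rate sections, a case they left open. For both encoders we find the exact $1/n$ term and show that no power allocation improves it. The exponent $1/4$ is sharp, because their allocation has a distortion floor at higher rates. We give a new allocation whose log-distortion at such rates exceeds the prediction by $O(R^{5/3}n^{-2/3})$, and a converse that matches this up to a constant for any fixed section size.
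\end{abstract}

\section{Introduction}

We consider the squared-error distortion that sparse regression codes (SPARCs) attain at finite block length under greedy encoding. These codes originate in Gaussian channel coding \cite{JB} and were first applied to compression in \cite{KRG}. For an i.i.d.\ Gaussian source they approach the distortion-rate function $D^*(R)=\sigma^2e^{-2R}$, both with optimal encoding \cite{VT} and with a greedy encoder that selects one column of the design matrix at a time \cite{VST}. No and Weissman \cite{NW} obtained a similar guarantee for a scheme based on random rotations.

The closest work, and the strongest finite-length analysis we know of, is that of Reeves and Venkataramanan \cite{RV}. They introduced additive orthogonal regression codes and derived a prediction $\Delta_L$ for the distortion $D_L$ after $L$ stages, along with the power allocation that minimizes the prediction. For correlation-based encoding, their near-optimality theorem \cite[Sec.~III-B]{RV} states that
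\begin{equation}\label{eq:RV}
-\eps_L\le \frac{D_L}{\Delta_L}-1\le 2\Big(\frac{\sigma^2}{\Delta_L}-1\Big)\eps_{L-1},
\end{equation}
where $\eps_L=O(R/n)$ is explicit. The upper bound is for their allocation and the lower bound is for every allocation. The factor $\sigma^2/\Delta_L$ is exponential in $R$, so \eqref{eq:RV} determines the distortion only at rates $O(\log n)$. The relative errors in \cite{VST,NW} also carry factors exponential in $R$. For distance-based encoding, \cite[Sec.~III-C]{RV} leaves open whether a counterpart of \eqref{eq:RV} holds.

The difficulty is that the coefficients are fixed in advance. If the encoder may also store the norm of every residual, the distortion obeys an exact product formula \cite[Prop.~2]{FPK}. With fixed coefficients, a fluctuation at one stage makes all later stages mismatched.

In this paper we determine the cost of this mismatch for both encoders. To describe the outcome, take a SPARC with a fixed number $M$ of columns per section. Let $\omega$ and $v$ be the mean and variance of the maximum of $M$ independent standard Gaussians, and let $S=R\omega^2/\log M$. We prove that
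\[
\inf_{\text{allocations}}\ \log\frac{D_L}{\Delta_L}=
\begin{cases}
\dfrac{vS^2/2-\kappa S+o(S+S^2)}{n}, & S\ll n^{1/4},\\[2mm]
\Theta\big(S^{5/3}n^{-2/3}\big), & n^{1/4}\ll S\ll n,
\end{cases}
\]
with $\kappa=1$ for correlation-based and $\kappa=0$ for distance-based encoding. The allocation of \cite{RV} attains the first line. In the second regime its distortion stalls at $\sigma^2\exp\{-\Theta(n^{1/4})\}$, and a different allocation is needed.

Section~\ref{sec:codes} recalls the codes, the encoders and the prediction. Section~\ref{sec:main} states the results, Section~\ref{sec:num} compares them numerically with \eqref{eq:RV}, and Section~\ref{sec:disc} lists what remains open.

\section{Additive Orthogonal Regression Codes}\label{sec:codes}

The model in this section is that of \cite{RV}. Let $T_1,\dots,T_L\subset\R^N$ be mutually orthogonal finite sets of unit vectors, called sections, each with at least two elements. A \emph{power allocation} is a list of positive numbers $c_1,\dots,c_L$. Given $A\in\R^{n\times N}$, the codewords are $A\sum_l c_lb_l$ with $b_l\in T_l$. The rate is $R=\frac1n\sum_l\log|T_l|$ nats.

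In a standard SPARC, $T_l$ consists of $M$ coordinate vectors. A signed SPARC adds their negatives, and a $K$-sparse SPARC uses normalized sums of $K$ of them. All three have \emph{identical sections}, meaning that the $T_l$ are images of one set under orthogonal maps.

\subsection{Greedy Encoding Rules}

Starting from the source vector $r_0=x$, the encoder sets $r_l=r_{l-1}-c_lAb_l$. The \emph{distance-based} rule takes the $b_l\in T_l$ that minimizes $\|r_l\|$. The \emph{correlation-based} rule takes the one that maximizes $\langle r_{l-1},Ab_l\rangle$.

To describe a single stage, let $G_l$ be an $n\times N$ standard Gaussian matrix. For $u,c\ge0$ put
\[
F_l(u,c)=\|ue_1-cG_lb\|,
\]
where $b\in T_l$ minimizes this norm under the distance-based rule and maximizes $\langle e_1,G_lb\rangle$ under the correlation-based rule. Also define
\[
W_l=\max_{b\in T_l}\langle e_1,G_lb\rangle,\qquad \omega_l=\E W_l,\qquad v_l=\var(W_l).
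\]
Then $0<\omega_l\le\sqrt{2\log|T_l|}$ and $v_l\le1$ \cite{BLM}.

\subsection{The Deterministic Prediction}

Each rule has a step size $\lambda_l$ and a contraction factor $\rho_l$:
\begin{align*}
\text{correlation-based:}\quad&\lambda_l=\frac{\omega_l}{n+\omega_l^2}, &&\rho_l=\frac{n}{n+\omega_l^2},\\
\text{distance-based:}\quad&\lambda_l\in\arg\min_{\lambda\ge0}\E F_l(1,\lambda), &&\rho_l=\big(\E F_l(1,\lambda_l)\big)^2.
\end{align*}
The prediction and the allocation of \cite{RV}, which we call \emph{nominal}, are
\[
\Delta_l=\sigma^2\prod_{k\le l}\rho_k,\qquad c_l^*=\lambda_l\sqrt{n\Delta_{l-1}}.
\]
The quantity being predicted is $D_l=\frac1n(\E\|r_l\|)^2$, evaluated at $\|x\|=\sigma\sqrt n$. Note that $D_l$ depends on the allocation in use, while $\Delta_l$ does not.

\section{Main Results}\label{sec:main}

Every theorem below applies to both encoding rules. The proofs are in Appendix~\ref{app:proofs}. The letter $C$ denotes a sufficiently large universal constant, and the constants in $O(\cdot)$ are universal.

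\begin{assumption}
The entries of $A$ are independent standard Gaussians and $n>2$. The source vector is fixed. Except in Theorem~\ref{thm:conc}, it satisfies $\|x\|=\sigma\sqrt n$.
\end{assumption}

Our first bounds depend on the code through
\[
a_l=\frac{\max\{1-\rho_l,\ n\lambda_l^2\}}{\rho_l},\qquad s_l=\sum_{k\le l}a_k .
\]
Clearly $\log(\sigma^2/\Delta_l)\le s_l$. The next proposition bounds $s_L$ by the rate.

\begin{prop}\label{prop:par}
Under correlation-based encoding, $a_l=\omega_l^2/n$, so $s_L\le2R$. Under either rule, $\rho_l\le n/(n+\omega_l^2)$. If moreover $n\ge8$ and $\omega_l^2\le n/4$, then
\[
\rho_l\ge1-\frac{\omega_l^2}{n-2},\qquad \lambda_l\le\frac{4\omega_l}{n},\qquad a_l\le\frac{24\,\omega_l^2}{n}.
\]
\end{prop}

The condition $\omega_l^2\le n/4$ holds whenever section $l$ has rate at most $1/8$.

\subsection{Concentration}

\begin{theorem}[Concentration]\label{thm:conc}
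Consider any additive orthogonal regression code with the nominal allocation. For $x\in\R^n$, $l\le L$ and $\eps>0$, let
\[
h=\Big|\frac{\|x\|}{\sigma\sqrt n}-1\Big|+\eps+\frac{4s_l}{n}.
\]
If $h\le1/(4+16s_l)$, then with probability at least $1-2\exp\{-n\eps^2/(2s_l)\}$,
\[
\max_{k\le l}\Big|\frac{\|r_k\|}{\sqrt{n\Delta_k}}-1\Big|\le h+16s_lh^2\le 2h.
\]
\end{theorem}

On this relative scale, the concentration theorem of \cite{RV} has $\sum_{k\le l}c_k^2/\Delta_l$ in the exponent in place of $s_l$. When $\omega_k^2\ll n$, that ratio is about $e^{s_l}-1$. Theorem~\ref{thm:conc} is also centered at the explicit prediction, and it covers all stages at once.

\subsection{Accuracy of the prediction}

\begin{theorem}[Relative error]\label{thm:rel}
Consider any additive orthogonal regression code with the nominal allocation. If $n\ge C(1+s_l)^4$, then
\[
\Big|\frac{D_l}{\Delta_l}-1\Big|\le\frac{Cs_l(1+s_l)}{n},\qquad \var(\|r_l\|)\le Cs_l\Delta_l.
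\]
Conversely, under distance-based encoding, $D_l\ge\Delta_l$ for every allocation and every $n$.
\end{theorem}

For the rest of this section the code has identical sections. We drop the index from $\omega,v,\lambda,\rho,a$, and write
\[
S=\frac{L\omega^2}{n}\le2R,\qquad \bw=1+\omega .
\]
Recall that $\kappa=1$ for correlation-based and $\kappa=0$ for distance-based encoding.

\begin{theorem}[Exact correction]\label{thm:exact}
Suppose that $n\ge C(\bw+S)^4$, and let $\eps=\big(\bw^2+(1+S)^{3/2}\big)/\sqrt n$. Under the nominal allocation,
\begin{equation}\label{eq:exact}
\frac{D_L}{\Delta_L}=1+\frac{vS^2/2-\kappa S}{n}+O\Big(\eps\,\frac{S(1+S)}{n}\Big),
\end{equation}
and $\var(\|r_L\|)=(v+O(\eps))S\Delta_L$. Conversely, every allocation satisfies
\[
\frac{D_L}{\Delta_L}\ge1+\frac{vS^2/2-\kappa S}{n}-C\eps\,\frac{S(1+S)}{n}.
\]
\end{theorem}

\begin{remark}
Let $n\to\infty$ at a fixed rate, with section size at most polynomial in $n$. Then \eqref{eq:RV} places $n(D_L/\Delta_L-1)$ between $-2S$ and $4S(e^S-1)$, up to $o(1)$. Theorem~\ref{thm:exact} replaces both endpoints by $vS^2/2-S$, and it gives the corresponding value for distance-based encoding.
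\end{remark}

\subsection{Power allocation at high rates}

The restriction to rates $O(n^{1/4})$ in the last two theorems reflects a real failure of the nominal allocation.

\begin{theorem}[Distortion floor]\label{thm:floor}
Suppose that $n\ge C\bw^6$ and $S\ge n^{1/4}$. Under the nominal allocation,
\[
\sigma^2\exp\{-C\bw^{7/2}n^{1/4}\}\le D_L\le\sigma^2\exp\{-n^{1/4}/C\}.
\]
\end{theorem}

Thus $D_L$ stays bounded away from zero as stages are added, although $\Delta_L\to0$. The floor can be passed by letting the coefficients decay slightly more slowly.

\begin{theorem}[Optimal allocation]\label{thm:high}
Suppose that $n\ge C\bw^6$ and $\omega\ge1/2$.
\begin{enumerate}
\item Let $S\le n/C$ and $\bar S=\max\{S,n^{1/4}\}$. The allocation
\begin{equation}\label{eq:new}
c_l=c_l^*\exp\big\{16\,s_{l-1}(\bar S/n)^{2/3}\big\}
\end{equation}
achieves $\log(D_L/\Delta_L)\le C\bar S^{5/3}n^{-2/3}$.
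\item Conversely, if $C\bw^{7/2}n^{1/4}\le S\le n/(C\bw)$, then every allocation satisfies
\[
\log\frac{D_L}{\Delta_L}\ge\frac{S^{5/3}n^{-2/3}}{C\bw^{4/3}}.
\]
\end{enumerate}
\end{theorem}

Standard and signed SPARCs satisfy $\omega\ge1/2$, as do $K$-sparse SPARCs with $K\le M/2$. For sections of polynomial size, $\bw^2$ is at most logarithmic in $n$, so the two parts agree up to logarithmic factors. For a fixed section they agree up to a constant. In that case, among rates $R=o(n)$, some allocation achieves $D_L/\Delta_L\to1$ if and only if $R=o(n^{2/5})$.

\begin{remark}
The following informal picture explains the exponents and is not used in the proofs. As a function of $s_l$, the relative error $z$ of the residual norm moves like a diffusion with drift $z^2/2$ and variance $v/n$ per unit time. The drift has no linear term, so small errors are not amplified exponentially. However, a positive error $\delta$ runs away in time $1/\delta$, and such an error arises in that time with probability $e^{-\Theta(n\delta^3)}$. Balancing $1/\delta$ against $n\delta^3$ gives $n^{1/4}$. A safety margin $\delta$ costs $S\delta^2$ in log-distortion, and it suppresses runaways once $n\delta^3\gtrsim S$. This gives $S^{5/3}n^{-2/3}$.
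\end{remark}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates the bounds for the standard SPARC with $M=16$, for which $\omega\approx1.766$ and $v\approx0.295$. The entries come from the formulas, not from simulation. They show that the nominal prediction is far more accurate than \eqref{eq:RV} guarantees, in line with the close agreement seen in the experiments of \cite{RV}.

\begin{table}[h]
\centering
\caption{The limit of $n(D_L/\Delta_L-1)$ as $n\to\infty$, for $M=16$}\label{tab}
\begin{tabular}{cc|cc|c}
&&\multicolumn{2}{c|}{Correlation-based}&Distance-based\\
$R$ (bits)&$S$&Range from \eqref{eq:RV}&Theorem~\ref{thm:exact}&Theorem~\ref{thm:exact}\\\hline
1&0.78&$[-1.6,\ 3.7]$&$-0.69$&0.09\\
2&1.56&$[-3.1,\ 23]$&$-1.20$&0.36\\
4&3.12&$[-6.2,\ 270]$&$-1.68$&1.43\\
8&6.24&$[-12.5,\ 1.3\times10^4]$&$-0.50$&5.74
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

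For both greedy rules, the allocation of \cite{RV} is optimal through order $1/n$ until the rate reaches order $n^{1/4}$. Beyond that point the mean distortion is governed by rare runaways of the residual, and every fixed allocation must pay to prevent them.

Our results have three limitations. First, the constants $C$ are not optimized, so the explicit bound \eqref{eq:RV} remains useful at short block lengths. Second, the two parts of Theorem~\ref{thm:high} differ by a power of $\bw$, and we do not determine the leading constant. Third, we compare $D_L$ with $\Delta_L$ and do not reduce the gap between $\Delta_L$ and $D^*(R)$. Closing that gap requires other sections or other encoders.

\appendices

\section{Gaussian inequalities and the residual process}

In the proofs, $C$ may change from line to line, and the constant in the hypothesis of each statement is chosen last. We say that $X$ has \emph{variance proxy} $\nu$ if $\E e^{t(X-\E X)}\le e^{t^2\nu/2}$ for all real $t$. This implies $\var(X)\le\nu$ and $\|X-\E X\|_{L^4}\le C\sqrt\nu$. A $c$-Lipschitz function of a standard Gaussian vector has variance proxy $c^2$ \cite[Thm.~5.5]{BLM}.

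\begin{lemma}[{\cite[Sec.~III-A and App.~C-A]{RV}}]\label{lem:RV}
For either rule, any allocation and any fixed $x$, the matrices $G_1,\dots,G_L$ can be taken independent and such that $\|r_l\|=F_l(\|r_{l-1}\|,c_l)$. The variable $F_l(u,c)$ has variance proxy $c^2$, and $\|r_l\|$ has variance proxy $\sum_{k\le l}c_k^2$. Under correlation-based encoding,
\[
F_l(u,c)^2=(u-cW_l)^2+c^2\chi_l^2,
\]
where $\chi_l^2$ is chi-squared with $n-1$ degrees of freedom and independent of $W_l$.
\end{lemma}

We omit the index $l$ when discussing one stage. The function $F$ is homogeneous of degree one in $(u,c)$, and its distance-based version never exceeds its correlation-based version. Hence
\begin{equation}\label{eq:second}
\E F(u,c)^2\le u^2-2c\omega u+c^2(n-1+\omega^2+v),
\end{equation}
with equality under correlation-based encoding. Let $G'$ consist of the last $n-1$ rows of $G$, and put $\uchi=\min_{b\in T}\|G'b\|$. This variable is $1$-Lipschitz in $G'$ and independent of $W$. For both rules,
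\begin{equation}\label{eq:lower}
F(u,c)\ge\sqrt{(u-cW)_+^2+c^2\uchi^2}.
\end{equation}

\begin{lemma}\label{lem:gordon}
We have $\E\uchi\ge\sqrt{n-2}-\omega$, and $\E F(1,\mu)\ge\sqrt{1+(n-2)\mu^2}-\mu\omega$ for all $\mu\ge0$.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma\in\R^{d\times N}$, $g_0\in\R$, $g\in\R^d$ and $z\in\R^N$ be independent and standard Gaussian. Gordon's min-max theorem (\cite[Lemma~3.1]{Gor}, \cite[Prop.~I.1]{TOH}) states that, for continuous $\psi$,
\[
\min_{b\in T}\max_{\|y\|=1}\{y^\top\Gamma b+g_0+\psi(b,y)\}
\quad\text{stochastically dominates}\quad
\min_{b\in T}\max_{\|y\|=1}\{\langle g,y\rangle+\langle z,b\rangle+\psi(b,y)\}.
\]
With $\psi(b,y)=\langle y,y_0\rangle$, taking expectations gives $\E\min_b\|y_0+\Gamma b\|\ge\E\|y_0+g\|-\omega$. Also $(\E\chi)^2=n-1-\var(\chi)\ge n-2$. The first claim is the case $d=n-1$, $y_0=0$. For the second, take $d=n$ and $y_0=-e_1/\mu$, and note that $\E\|e_1-\mu g\|\ge\sqrt{1+\mu^2(\E\chi)^2}$ by Jensen's inequality.
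\end{IEEEproof}

\begin{lemma}\label{lem:tail}
Let $W_1,\dots,W_J$ be independent copies of $W$. If $0<\theta\le1/(32\bw)$ and $J\theta^2\ge4$, then the event $E=\{\sum_i W_i\le J(\omega-\theta)\}$ has probability at least $\frac14\exp\{-2^{10}\bw^2J\theta^2\}$.
\end{lemma}
\begin{IEEEproof}
The anti-concentration inequality \cite[Thm.~3(i)]{CCK} gives $\P(|W-z|\le\eps)\le4\eps\bw$ for all $z$ and all $\eps>0$. So $W$ has no atoms, and a median $z_0$ satisfies $\E|W-z_0|\ge1/(16\bw)$.

Put $t=32\bw\theta\le1$, and let $\mathbb{Q}$ have density $\prod_i(1+t\operatorname{sign}(z_0-W_i))$ with respect to $\P$. Under $\mathbb{Q}$ the $W_i$ are independent, with mean $\omega-t\E|W-z_0|\le\omega-2\theta$ and variance at most $2$. Chebyshev's inequality gives $\mathbb{Q}(E)\ge1/2$. By Cauchy--Schwarz, $\mathbb{Q}(E)^2\le\P(E)(1+t^2)^J$.
\end{IEEEproof}

For an arbitrary allocation, define
\[
X_l=\frac{\|r_l\|}{\sqrt{n\Delta_l}},\qquad g_l(u)=\E[X_l\mid X_{l-1}=u],\qquad \xi_l=X_l-g_l(X_{l-1}),\qquad Z_l=\sum_{k\le l}\xi_k.
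\]
Given the past, $\xi_l$ is centered with variance proxy $\nu_l=c_l^2/(n\Delta_l)$. With $\nu=\sum_{l\le L}\nu_l$ and $Z^*=\max_{l\le L}|Z_l|$, the maximal inequality for exponential supermartingales gives
\begin{equation}\label{eq:max}
\P(Z^*\ge t)\le2e^{-t^2/(2\nu)}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
Suppose that $|g_l(u)^2-u^2|\le\alpha_l(u-1)^2+\tau_l$ for all $u\ge0$ and $l\le L$, where $\alpha_l,\tau_l\ge0$. Put $\alpha=\sum_l\alpha_l$ and $\tau=\sum_l\tau_l$.
\begin{enumerate}
\item On the event that $H=|X_0-1|+Z^*+2\tau$ is at most $1/(4+8\alpha)$, every $l\le L$ satisfies
\[
|X_l-X_0-Z_l|\le2\tau+8\alpha H^2,\qquad |X_l-1|\le H+8\alpha H^2\le2H.
\]
\item Let $X_0=1$, $s>0$, $K\ge1$ and $\zeta=s(1+s)/n$. Suppose that $\alpha$, $n\nu$ and $\log(\sigma^2/\Delta_L)$ are at most $Ks$, and that $\tau\le K\zeta$. There is a constant $C_K$, depending only on $K$, such that if $n\ge C_K(1+s)^4$, then
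\[
\|X_l-1-Z_l\|_{L^2}\le C_K\zeta\qquad\text{for all } l\le L.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) For $u\ge1/2$ we have $|g_l(u)-u|\le2\alpha_l(u-1)^2+2\tau_l$. Suppose that $|X_k-1|\le2H\le1/2$ for all $k<l$. Then
\[
|X_l-X_0-Z_l|\le\sum_{k\le l}|g_k(X_{k-1})-X_{k-1}|\le8\alpha H^2+2\tau.
\]
Since $8\alpha H\le1$, both claims follow by induction.

2) Constants here may depend on $K$. Let $E=\{Z^*\le1/(8+16Ks)\}$. The lower bound on $n$ gives $2\tau\le1/(8+16Ks)$, so part 1 applies on $E$. By \eqref{eq:max},
\[
\|(X_l-1-Z_l)1_E\|_{L^2}\le2\tau+C\alpha(\nu+\tau^2)\le C\zeta.
\]
Off $E$ we use a crude moment bound. Since $(u-1)^2\le u^2+1$ for $u\ge0$,
\[
\E X_l^2+1\le(1+\alpha_l)(\E X_{l-1}^2+1)+\tau_l+\nu_l,
\]
so $\E X_l^2\le Ce^{Ks}$. By Lemma~\ref{lem:RV}, $X_l$ has variance proxy $\sum_{k\le l}\nu_k\Delta_k/\Delta_l\le\nu e^{Ks}$. Hence $\|X_l-1-Z_l\|_{L^4}\le Ce^{Ks}$.

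Put $z=n/(s(1+s)^2)$, so that $z\ge C_K(1+s)$. By \eqref{eq:max}, $\P(E^c)\le2e^{-z/C}$. For $C_K$ large enough, H\"older's inequality yields
\[
\|(X_l-1-Z_l)1_{E^c}\|_{L^2}\le Ce^{Ks-z/(4C)}\le Ce^{-z/(8C)}=O(z^{-2}).
\]
Finally, $z^{-2}\le1/(z(1+s))=\zeta$.
\end{IEEEproof}

\section{A single encoding stage}

The first lemma shows that a mismatch between the residual and the coefficient has only a second-order effect.

\begin{lemma}\label{lem:step}
For either rule, the function $g(u)=\E F(u,\lambda)/\sqrt\rho$ satisfies
\[
-\frac{2a}{n}\le g(u)^2-u^2\le2a(u-1)^2+\frac{2a}{n},\qquad u\ge0.
\]
\end{lemma}
\begin{IEEEproof}
Recall that $(1-\rho)/\rho\le a$ and $\lambda^2/\rho\le a/n$. Under correlation-based encoding, \eqref{eq:second} reads
\[
\E F(u,\lambda)^2=\rho u^2+(1-\rho)(u-1)^2-(1-v)\lambda^2.
\]
The claim follows because $0\le\var F(u,\lambda)\le\lambda^2$.

Under distance-based encoding, homogeneity and the definition of $\rho$ give
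\begin{equation}\label{eq:distlower}
\E F(u,c)\ge\sqrt\rho\,u\qquad\text{for all }u,c\ge0,
\end{equation}
so $g(u)\ge u$. Let $V=\lambda Gb$, where $b$ is the vector selected at $u=1$, and define
\[
Q(u)=\E\|ue_1-V\|^2-\rho u^2.
\]
Since $V$ is one of the candidates for every $u$, and $-G$ has the law of $G$, we have $Q(u)\ge\rho\,(g(|u|)^2-u^2)\ge0$ on $\R$. Thus $Q$ is a nonnegative quadratic with leading coefficient $1-\rho$, and so $\sqrt Q$ is $\sqrt{1-\rho}$-Lipschitz. As $Q(1)=\var F(1,\lambda)\le\lambda^2$, we get $Q(u)\le2(1-\rho)(u-1)^2+2\lambda^2$.
\end{IEEEproof}

For small sections we need a finer estimate. For a standard SPARC, a distance-based stage is one generation of a $(1,M)$ evolution strategy on the sphere function, and the leading parabola below is the classical progress law for that algorithm \cite{Bey}. What we add is an error term that is $o(n^{-2})$ near the optimum for a fixed section.

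\begin{lemma}\label{lem:fine}
Let $q=\omega^2/n$ and $\eps_0=\bw^2/\sqrt n$, and suppose that $\eps_0\le1/C$. For $y\ge0$ put $\mu=y\omega/n$ and $f(y)=F(1,\mu)$. Then, for either rule,
\begin{align}
\|f(y)-\E f(y)+\mu(W-\omega)\|_{L^2}&\le C\eps_0\mu &&(y\le4),\label{eq:noise}\\
\Big|\frac{(\E f(y))^2}{\rho}-1-q(y-1)^2+\frac{\kappa q}{n}\Big|&\le C\eps_0q\Big((y-1)^2+\frac1n\Big)&&(y\ge0).\label{eq:fine}
\end{align}
Moreover, $y^*=n\lambda/\omega$ satisfies $(y^*-1)^2\le C\eps_0/n$.
\end{lemma}
\begin{IEEEproof}
\emph{Fluctuations.} For both rules we can write
\[
f^2=1-2\mu W+\mu^2(n+\Xi),\qquad \uchi^2\le n+\Xi\le W^2+\chi^2.
\]
The variables $\uchi$ and $\chi$ have variance proxy $1$, and by Lemma~\ref{lem:gordon} their means are $\sqrt n+O(\bw)$. So $\|\Xi\|_{L^4}\le C\bw\sqrt n$, and $\|f^2-1\|_{L^4}\le C\mu\bw$ for $y\le4$. Now use $f-1=\frac12(f^2-1)-\frac12(f-1)^2$ and $|f-1|\le|f^2-1|$ to obtain
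\[
\|f-1+\mu W-n\mu^2/2\|_{L^2}\le C\mu^2\bw\sqrt n\le C\eps_0\mu.
\]
Centering proves \eqref{eq:noise}. In particular, $\var f(y)=(v+O(\eps_0))\,qy^2/n$ for $y\le4$.

\emph{Comparison of the two rules.} At $(u,c)=(1,\mu)$, the right side of \eqref{eq:second} is
\[
P(y)=1-q+q(y-1)^2+qy^2(\omega^2-1+v)/n.
\]
The lower bound on $\E f$ in Lemma~\ref{lem:gordon} is positive. Squaring it gives
\begin{equation}\label{eq:sandwich}
0\le P(y)-(\E f(y))^2\le2\mu^2+2\mu\omega\big(\sqrt{1+n\mu^2}-1\big)\le\frac{2qy^2}{n}+\min\{q^2y^3,\ 2q^{3/2}y^2\}.
\end{equation}
Write $\E f(y)^2=P(y)-y\psi(y)$, so that $\psi\ge0$. Under correlation-based encoding, $\psi=0$. Under distance-based encoding, $(\E f(y)^2-1)/y$ is an expected minimum of affine functions of $y$, and it equals $-2q$ in the limit $y\to0$. In both cases $\psi$ is therefore convex with $\psi(0)=0$, and hence nondecreasing. Its slope on $[0,3]$ is at most $\psi(4)$, and $\psi(4)\le16q\bw^2/n$ by \eqref{eq:sandwich}. It follows that
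\[
\varphi(y)=qy^2(\omega^2-1)/n-y\psi(y)
\]
vanishes at $0$ and is $(C\eps_0q/\sqrt n)$-Lipschitz on $[0,3]$.

\emph{The mean.} For $y\le3$, subtracting the variance gives
\[
(\E f(y))^2=1-q+q(y-1)^2+\varphi(y)+O(\eps_0q/n).
\]
Let $\rho_0=1-q+\varphi(1)$. Since $|y-1|/\sqrt n\le(y-1)^2+1/n$, we obtain
\begin{equation}\label{eq:rho0}
\big|(\E f(y))^2-\rho_0-q(y-1)^2\big|\le C\eps_0q\big((y-1)^2+1/n\big).
\end{equation}
For $y>3$, the left side is $O(\eps_0qy^2)$ by \eqref{eq:sandwich}, so \eqref{eq:rho0} holds there too.

Under distance-based encoding, $\rho$ is the minimum of $(\E f(y))^2$, attained at $y^*$. Evaluating \eqref{eq:rho0} at $y^*$ and at $1$ gives
\[
\rho_0+\tfrac12q(y^*-1)^2-C\eps_0q/n\le\rho\le\rho_0+C\eps_0q/n.
\]
Under correlation-based encoding, $\rho_0=1-q+q^2-q/n$ and $\rho=y^*=1/(1+q)$, where $q^2\le\eps_0^2/n$. In both cases $(y^*-1)^2\le C\eps_0/n$ and $\rho_0=\rho-\kappa q/n+O(\eps_0q/n)$. Dividing \eqref{eq:rho0} by $\rho=1+O(q)$ proves \eqref{eq:fine}.
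\end{IEEEproof}

\section{Proofs of main results}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:par}}

Under correlation-based encoding, $n\lambda^2\le1-\rho$ and $(1-\rho)/\rho=\omega^2/n$. Under distance-based encoding, \eqref{eq:second} with $u=1$ and $c=\omega/(n+\omega^2)$ gives $\rho\le n/(n+\omega^2)$. This is the argument used in \cite{RV} for standard SPARCs.

Now let $n\ge8$ and $\omega^2\le n/4$. For both rules, Lemma~\ref{lem:gordon} and Cauchy--Schwarz give
\[
1\ge\sqrt\rho\ge\E F(1,\lambda)\ge\sqrt{1+(n-2)\lambda^2}-\lambda\omega\ge\sqrt{1-\omega^2/(n-2)}.
\]
This is the lower bound on $\rho$, and it shows that $\rho\ge2/3$. It also gives $1+(n-2)\lambda^2\le(1+\lambda\omega)^2$, so $\lambda\le2\omega/(n-2-\omega^2)\le4\omega/n$. Hence $a\le\frac32\cdot16\,\omega^2/n$. \hfill\IEEEQED

\subsection{Proofs of Theorems~\ref{thm:conc} and~\ref{thm:rel}}

Later stages do not affect earlier ones, so we may take $l=L$. Under the nominal allocation, $X_k=F_k(X_{k-1},\lambda_k)/\sqrt{\rho_k}$. By Lemma~\ref{lem:step}, Lemma~\ref{lem:stab} applies with $\alpha=2s_L$, $\tau=2s_L/n$ and $\nu\le s_L/n$. On the event $\{Z^*\le\eps\}$ we have $H\le h$, so part 1 and \eqref{eq:max} prove Theorem~\ref{thm:conc}.

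Part 2, with $s=s_L$ and $K=2$, gives $|\E X_L-1|\le C\zeta$ and $\var(X_L)\le2\nu+C\zeta^2\le Cs_L/n$. Since $D_L/\Delta_L=(\E X_L)^2$, the bounds in Theorem~\ref{thm:rel} follow. Its converse follows by iterating \eqref{eq:distlower}. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $q=\omega^2/n$, so that $S=Lq$. Put $\zeta=S(1+S)/n$, $m_l=\E X_l$ and $V_l=\var(X_l)$. Write the allocation as $c_l=y_l(\omega/n)\sqrt{n\Delta_{l-1}}$, so that $X_l=F_l(X_{l-1},y_l\omega/n)/\sqrt\rho$. By \eqref{eq:fine} and homogeneity, for all $u\ge0$,
\begin{equation}\label{eq:g}
\big|g_l(u)^2-u^2-q(u-y_l)^2+\kappa qu^2/n\big|\le C\eps_0q\big((u-y_l)^2+u^2/n\big).
\end{equation}
We may assume that $C\eps_0\le1/2$ here. Define $B=\sum_{l}q(m_{l-1}-y_l)^2$.

\emph{Step 1: good allocations are nearly nominal.} We claim that it suffices to treat allocations with
\begin{equation}\label{eq:near}
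\sum_lq(y_l-1)^2\le C\zeta.
\end{equation}
The nominal allocation has $y_l=y^*$, so it satisfies \eqref{eq:near} by Lemma~\ref{lem:fine}. For the converse we may assume that $m_L^2\le1+\zeta$, since otherwise there is nothing to prove.

Let $\gamma=1-2q/n$, so that $\gamma^L\ge1-2\zeta$. By \eqref{eq:g}, $g_l(u)$ is at least the convex function $(\gamma u^2+\frac q2(u-y_l)^2)^{1/2}$. Jensen's inequality gives
\[
m_l^2\ge\gamma m_{l-1}^2+\tfrac q2(m_{l-1}-y_l)^2.
\]
Iterating, we get $\gamma^L\le m_l^2\le\gamma^{-L}m_L^2$ and $m_L^2\ge\gamma^L(1+B/2)$. Thus $|m_l-1|\le C\zeta$ and $B\le C\zeta$. Since $S\zeta\le1$, this proves \eqref{eq:near}.

\emph{Step 2: stability.} By \eqref{eq:g}, Lemma~\ref{lem:stab} applies with $\alpha_l=8q$ and $\tau_l=4q(y_l-1)^2+4q/n$. Also $\nu_l=qy_l^2/(n\rho)$. By \eqref{eq:near} and Proposition~\ref{prop:par}, the hypotheses of part 2 hold with $s=S$ and a universal $K$. Therefore
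\begin{equation}\label{eq:approx}
\|X_l-1-Z_l\|_{L^2}\le C\zeta,\qquad|m_l-1|\le C\zeta,\qquad\E(X_l-1)^2\le CS/n.
\end{equation}

\emph{Step 3: the variance.} Let $\xi_l^0=-(\omega/n)(W_l-\omega)$, and condition on $X_{l-1}=u$. If $y_l\le4u$, then \eqref{eq:noise} bounds the $L^2$ norm of $\sqrt\rho\,\xi_l-y_l\xi^0_l$ by $C\eps_0y_l\omega/n$. If $y_l>4u$, this norm is at most $2y_l\omega/n\le3|y_l-u|\,\omega/n$. Since $\rho=1+O(\eps_0)$, both cases give
\[
\E\big[(\xi_l-\xi_l^0)^2\mid X_{l-1}=u\big]\le\frac{Cq}{n}\big(\eps_0^2+(y_l-1)^2+(u-1)^2\big).
\]
The variables $\xi_l-\xi_l^0$ are martingale differences. Summing, and using \eqref{eq:near} and \eqref{eq:approx}, we find
\[
\Big\|Z_l-\sum_{k\le l}\xi_k^0\Big\|_{L^2}\le C\eps\sqrt{S/n}.
\]
The sum $\sum_{k\le l}\xi_k^0$ has variance $lqv/n$, and $\zeta\le\eps\sqrt{S/n}$. Hence
\begin{equation}\label{eq:var}
\E Z_l^2=\frac{lqv}{n}+O\Big(\frac{\eps S}{n}\Big),\qquad V_l=\frac{lqv}{n}+O\Big(\frac{\eps S}{n}\Big).
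\end{equation}
The case $l=L$ is the variance formula in the theorem.

\emph{Step 4: the mean.} Summing the identities $\E X_l^2=\E g_l(X_{l-1})^2+\E\xi_l^2$ gives
\[
m_L^2=1+\sum_l\E\big[g_l(X_{l-1})^2-X_{l-1}^2\big]+\E Z_L^2-V_L.
\]
By \eqref{eq:var}, the last two terms contribute $O(\eps\zeta)$. By \eqref{eq:g} and \eqref{eq:approx}, the $l$th summand equals
\[
(1+O(\eps))\,q\big(V_{l-1}+(m_{l-1}-y_l)^2\big)-\kappa q/n+O(\eps q/n).
\]
Moreover, $\sum_lqV_{l-1}=vS^2/(2n)+O(\eps\zeta)$ by \eqref{eq:var}. We conclude that
\[
\frac{D_L}{\Delta_L}=m_L^2=1+\frac{vS^2/2-\kappa S}{n}+(1+O(\eps))B+O(\eps\zeta).
\]
Since $B\ge0$ and $\eps$ is small, the converse follows. For the nominal allocation, $B\le CS(\zeta^2+\eps_0/n)\le C\eps\zeta$, which proves \eqref{eq:exact}. \hfill\IEEEQED

\subsection{A lower bound for arbitrary allocations}

From here on, the sections are identical and $n\ge C\bw^6$. Let $\hat n=(\E\uchi)^2$, $p=\omega^2/\hat n$ and $q=\omega^2/n$. By Lemma~\ref{lem:gordon},
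\begin{equation}\label{eq:pq}
n/2\le\hat n\le n,\qquad 0\le p-q\le Cq\bw/\sqrt n,\qquad p\le1/3.
\end{equation}
Define $\phi_t(u,c)=\sqrt{(u-c\omega+ct)_+^2+\hat nc^2}$, which is nondecreasing in $u$ and in $t$. For a given allocation, set
\[
u_0=\sigma\sqrt n,\qquad u_l=\phi_0(u_{l-1},c_l),\qquad\eta_l=\log\frac{u_l}{u_{l-1}}+\frac12\log(1+p).
\]
Since $\min_{c\ge0}\phi_0(1,c)^2=1/(1+p)$, we have $\eta_l\ge0$. One may think of $\eta_l$ as the contraction that the allocation gives up at stage $l$.

The right side of \eqref{eq:lower} is convex in $(u,W,\uchi)$, nondecreasing in $u$ and nonincreasing in $W$. Iterating \eqref{eq:lower} therefore gives $\|r_L\|\ge U$, where $U\ge0$ is a convex function of $(W_l,\uchi_l)_{l\le L}$ that is nonincreasing in each $W_l$. Jensen's inequality, applied as in the converse of \cite{RV}, gives
\begin{equation}\label{eq:jensen}
\E\|r_L\|\ge u_L=u_0(1+p)^{-L/2}\exp\Big\{\sum_l\eta_l\Big\}.
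\end{equation}
The next lemma applies Jensen's inequality conditionally on a rare event. It shows that an allocation which gives up too little contraction cannot prevent a runaway.

\begin{lemma}[Runaway]\label{lem:run}
Let $n^{-1/3}\le\delta\le1/(6\bw)$ and $J=\lceil2^{12}/(p\delta)\rceil$. Let $k\ge0$ and $k+J\le l\le L$, and suppose that
\begin{equation}\label{eq:sun}
\sum_{i=k+1}^{k+j}\eta_i\le2^{-11}p\delta^2j\qquad\text{for }1\le j\le l-k.
\end{equation}
Then
\[
\E\|r_L\|\ge\exp\{-2^{24}\bw^2n\delta^3\}\Big(u_l\exp\{2^{-11}p(l-k)\}-\omega\sum_{i>l}c_i\Big).
\]
\end{lemma}
\begin{IEEEproof}
\emph{Conditioning.} Let $\theta=\omega\delta^2$, $I=\{k+1,\dots,k+J\}$ and $E=\{\sum_{i\in I}W_i\le J(\omega-\theta)\}$. We have $32\bw\theta\le1$ and $4\le J\theta^2\le2^{13}n\delta^3$. Lemma~\ref{lem:tail} then gives $\P(E)\ge\exp\{-2^{24}\bw^2n\delta^3\}$.

By symmetry, $\E[W_i\mid E]\le\omega-\theta$ for $i\in I$. All other arguments of $U$ are independent of $E$. Hence $\E[U\mid E]\ge u'_L$, where
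\[
u_0'=u_0,\qquad u_i'=\phi_{\theta_i}(u'_{i-1},c_i),\qquad\theta_i=\theta\,1_{\{i\in I\}}.
\]
Since $\phi_0(u,c)\ge u-c\omega$, we have $u_L'\ge u_l'-\omega\sum_{i>l}c_i$. It remains to show that $\Lambda_i=\log(u_i'/u_i)\ge0$ satisfies $\Lambda_l\ge2^{-11}p(l-k)$.

\emph{One step.} Put $\lambda_0=\omega/(\hat n+\omega^2)$, $\langle z\rangle=\min\{|z|,1\}$ and
\[
\ell_t(y)=\tfrac12\log\big[(1+p)\,\phi_t(1,\lambda_0y)^2\big].
\]
For $t=0$, the bracket equals $1+p(1-y)^2$ if $y\le1+1/p$, and it is at least $1+p$ otherwise. Using $\log(1+z)\ge z/2$ on $[0,1]$, we get
\[
\ell_0(y)\ge\tfrac p4\langle1-y\rangle^2\ge\tfrac p{16}\langle\log y\rangle^2.
\]
We also have $\ell_\theta(y)\ge p\delta^2/16$. For $y\notin[1/2,2]$, this holds because $\ell_\theta\ge\ell_0\ge p/16$. For $y\in[1/2,2]$, we have $1-\lambda_0y\omega\ge1/2$, so the bracket is at least $1+py\delta^2\ge1+p\delta^2/2$. Averaging the two bounds when $i\in I$, we obtain for every $i$
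\[
\ell_{\theta_i}(y)\ge\tfrac p{32}\big(\delta^21_{\{i\in I\}}+\langle\log y\rangle^2\big).
\]
Let $y_i=c_i/(\lambda_0u_{i-1})$. Then $\eta_i=\ell_0(y_i)$ and $\Lambda_i=\Lambda_{i-1}+\ell_{\theta_i}(y_ie^{-\Lambda_{i-1}})-\eta_i$. Since $\langle\log y-\Lambda\rangle^2\ge\frac12\langle\Lambda\rangle^2-\langle\log y\rangle^2$,
\[
\Lambda_i\ge\Lambda_{i-1}+\tfrac p{64}\big(\delta^21_{\{i\in I\}}+\langle\Lambda_{i-1}\rangle^2\big)-2\eta_i.
\]

\emph{A potential function.} Let $h(z)=\sqrt{\delta^2+\langle z\rangle^2}$ and $\Phi(z)=\int_0^zh(t)^{-2}\,dt$. The function $\Phi$ is increasing and $\delta^{-2}$-Lipschitz on $\R$, and $\Phi(z)\le z+2/\delta$ for $z\ge0$.

Suppose that $i\in I$ or $\Lambda_{i-1}\ge1$. Then $\Lambda_i\ge\Lambda_{i-1}+\frac p{128}h(\Lambda_{i-1})^2-2\eta_i$. Because $h$ is $1$-Lipschitz and $\frac p{128}h^2\le h$, the value of $h$ at most doubles over the positive increment. Therefore
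\[
\Phi(\Lambda_i)\ge\Phi(\Lambda_{i-1})+2^{-9}p-2\eta_i/\delta^2.
\]
If this inequality holds for $i=k+1,\dots,k+j$, then $\Lambda_k=0$ and \eqref{eq:sun} give $\Phi(\Lambda_{k+j})\ge2^{-10}pj$. For $j\ge J$ it follows that
\[
\Lambda_{k+j}\ge2^{-10}pj-2/\delta\ge2^{-11}pj\ge1,
\]
so the inequality also holds at the next index. It holds throughout $I$, and induction up to $j=l-k$ completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:floor}}

Let $t_l=\sqrt{n\Delta_l}$, so that $c_l=\lambda t_{l-1}$. By \eqref{eq:lower} and Jensen's inequality, $\phi_0(1,\lambda)\le\E F(1,\lambda)\le\sqrt\rho$. Monotonicity and Proposition~\ref{prop:par} then give
\[
u_0(1+p)^{-j/2}\le u_j\le t_j\le u_0(1+q)^{-j/2}.
\]
So both $\sum_{i\le j}\eta_i$ and $\log(t_j/u_j)$ are at most $j(p-q)/2$.

By \eqref{eq:pq}, there is a universal $C_1\ge1$ such that $\delta=C_1\bw^{1/2}n^{-1/4}$ satisfies $(p-q)/2\le2^{-11}p\delta^2$. The hypothesis on $n$ ensures that $\delta\le1/(6\bw)$. Thus \eqref{eq:sun} holds with $k=0$. Let $J$ be as in Lemma~\ref{lem:run}, so that $pJ\le2^{13}/\delta$.

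If $L<J$, then \eqref{eq:jensen} gives $\E\|r_L\|\ge u_0e^{-2^{12}/\delta}$. Otherwise we apply Lemma~\ref{lem:run} with $l=J$. We have
\[
u_J\exp\{2^{-11}pJ\}\ge t_Je^{2/\delta-4\delta}\ge17t_J,\qquad
\omega\sum_{i>J}c_i\le\frac{\omega\lambda t_J}{1-\sqrt\rho}\le16t_J,
\]
where the last step uses $\omega\lambda\le4q$ and $1-\sqrt\rho\ge q/4$. Also $t_J\ge u_0e^{-2^{12}/\delta}$. In both cases,
\[
\E\|r_L\|\ge u_0\exp\{-2^{12}/\delta-2^{24}\bw^2n\delta^3\}\ge u_0\exp\{-C\bw^{7/2}n^{1/4}\}.
\]

For the upper bound, let $l=\lfloor n^{1/4}/(C_2q)\rfloor\le L$. Choose the universal constant $C_2\ge1$ so that Theorem~\ref{thm:rel} applies at stage $l$, which is possible because $s_l\le24lq$. That theorem gives $\E\|r_l\|^2\le Cn\Delta_l$. By \eqref{eq:second}, every allocation satisfies
\begin{equation}\label{eq:crude}
\E\|r_L\|^2\le\E\|r_l\|^2+2n\sum_{i>l}c_i^2,\qquad 0\le l\le L.
\end{equation}
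Here $\sum_{i>l}c_i^2\le n\lambda^2\Delta_l/(1-\rho)\le32\Delta_l$. Hence $D_L\le C\Delta_l\le C\sigma^2e^{-lq/2}$, and the prefactor is absorbed because $n\ge C$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:high}}

\emph{Achievability.} We use an exponential drift argument of the kind developed in \cite{Haj}. Put $\delta=2(\bar S/n)^{1/3}$. Then $\delta^2\ge1/n$ and $\delta\bar S\ge2$, and the hypotheses make $\delta$ and $a\le24q$ as small as we need. Let $t_l=\sqrt{n\Delta_l}\,e^{4\delta^2s_l}$ and $Y_l=\|r_l\|/t_l$. The allocation \eqref{eq:new} is $c_l=\lambda t_{l-1}$, so
\[
Y_0=1,\qquad Y_l=e^{-4a\delta^2}F_l(Y_{l-1},\lambda)/\sqrt\rho.
\]
Let $0\le u\le1+\delta$ and $\bar u=\max\{u,1\}$. For $u\le1$ we have $u^2+2a(1-u)^2\le1$. Lemma~\ref{lem:step} therefore gives $g(u)^2\le\bar u^2(1+4a\delta^2)$, and so
\[
\E[Y_l\mid Y_{l-1}=u]\le\bar ue^{-2a\delta^2}\le\bar u-a\delta^2.
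\]
The increments $\xi_l'=Y_l-\E[Y_l\mid Y_{l-1}]$ have conditional variance proxy $a/n$.

Let $E$ be the event that some $Y_l$ exceeds $1+\delta$. On $E$, take the first such $l$, and the last $k<l$ with $Y_k\le1$. Then $\sum_{i=k+1}^l(\xi_i'-a\delta^2)>\delta$. For each fixed $k$, the process $\exp\{2n\delta^2\sum_{i=k+1}^j(\xi_i'-a\delta^2)\}$, $j\ge k$, is a supermartingale. The maximal inequality and a union bound over $k$ give
\[
\P(E)\le Le^{-2n\delta^3}=Le^{-16\bar S}.
\]

Since $\rho e^{8a\delta^2}\le e^{-q/4}$ and $n\lambda^2\le16q$, we have $\sum_lc_l^2\le C\sigma^2$. By \eqref{eq:crude}, $\E\|r_L\|^2\le Cn\sigma^2$. Proposition~\ref{prop:par} gives $\Delta_L\ge\sigma^2e^{-2S}$ and $s_L\le24S$. Splitting $\E\|r_L\|$ according to $E$ and using Cauchy--Schwarz,
\[
\sqrt{D_L/\Delta_L}\le(1+\delta)e^{96S\delta^2}+C\sqrt L\,e^{S-8\bar S}.
\]
As $\omega\ge1/2$, we have $L\le4Sn\le4\bar S^5$. Since $\bar S\ge n^{1/4}$ is large, the last term is at most $2/\bar S\le\delta$. Therefore
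\[
\log(D_L/\Delta_L)\le4\delta+192S\delta^2\le194\,\bar S\delta^2=776\,\bar S^{5/3}n^{-2/3}.
\]

\emph{Converse.} Fix any allocation, and define $\delta$ by $2^{24}\bw^2n\delta^3=2^{-13}S$. The assumed range of $S$ gives $\delta\le1/(6\bw)$. It also makes $\delta$ an arbitrarily large multiple of $\bw^{1/2}n^{-1/4}$. Together with \eqref{eq:pq}, this yields
\[
\delta\ge n^{-1/3},\qquad S\delta\ge2^{14},\qquad L(p-q)\le2^{-13}S\delta^2.
\]
In particular $J=\lceil2^{12}/(p\delta)\rceil\le L/2$, because $pL\ge S$. We claim that
\begin{equation}\label{eq:claim}
\E\|r_L\|\ge u_0(1+p)^{-L/2}\exp\{2^{-13}S\delta^2\}.
\end{equation}
If $\sum_l\eta_l>2^{-12}p\delta^2L$, this follows from \eqref{eq:jensen}.

Otherwise, as in the rising sun lemma, let $k\in\{0,\dots,L\}$ maximize $\sum_{i\le k}\eta_i-2^{-11}p\delta^2k$. The maximum is nonnegative, which forces $k\le L/2$. Maximality gives \eqref{eq:sun} with $l=L$. Lemma~\ref{lem:run} then shows that
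\[
\E\|r_L\|\ge u_L\exp\{2^{-12}S-2^{-13}S\},
\]
which again implies \eqref{eq:claim}.

Finally, $\Delta_L\le\sigma^2(1+q)^{-L}$ by Proposition~\ref{prop:par}. Squaring \eqref{eq:claim} gives
\[
\log\frac{D_L}{\Delta_L}\ge2^{-12}S\delta^2-L(p-q)\ge2^{-13}S\delta^2\ge\frac{S^{5/3}n^{-2/3}}{C\bw^{4/3}}.
\]
\hfill\IEEEQED

\end{document}
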